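# Tunnel Splittings and Overlap with the Chaotic Layer in Driven Bistable Systems: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the driven quartic double well has shown that the splitting of a Floquet doublet is strongly correlated with its overlap with the chaotic layer. We turn this correlation into theorems. For harmonic driving of any amplitude and frequency, we bound the splitting by the geometric mean of the two Husimi overlaps. For the same well with a periodically kicked barrier, we prove both directions: at typical parameters, splitting and overlap agree up to powers of ħ, although both are exponentially small. We also obtain the scale of the splitting, including its prefactor. Under an explicit condition on classical transport, we prove that the splitting follows a Cauchy law, which has so far been obtained only from statistical assumptions on the chaotic states.

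## I. Introduction

A particle in a driven double well can reach the opposite well by two routes. It can tunnel through the whole barrier, or it can tunnel only to the edge of its regular region and be carried across by the classical motion outside. Davis and Heller [1] introduced tunneling between dynamically separated regions, and Lin and Ballentine [2] observed that driving can accelerate it enormously.

Utermann, Dittrich, and Hänggi [3] identified a quantity that tracks this acceleration. They computed the splittings $\Delta$ of seven doublets and the overlaps $\Gamma$ of their Husimi distributions with the chaotic layer, and found that the two grow together over many orders of magnitude. Their evidence was numerical and concerned a single barrier height.

Tomsovic and Ullmo [4] modeled such chaos-assisted tunneling by random matrices. Taking the even and odd chaotic spectra to be independent, Leyvraz and Ullmo [5] obtained a Cauchy distribution for $\Delta$. They noted that the mechanism had not been derived from the quantum equations of motion. Semiclassical estimates of the scale are due to Podolskiy and Narimanov [6], Eltschka and Schlagheck [7], and Bäcker, Ketzmerick, and Löck [8], who identified it with a golden-rule rate.

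For the level shift within *one* symmetry class, analyticity is known to yield a Cauchy law, by work of Mello, Pereyra, and Seligman [9] and of Aizenman and Warzel [10]. A splitting, however, is the difference of two shifts, and these could cancel. Flux formulas of Herring type, developed by Wilkinson [11], Creagh and Whelan [12], and Hanada, Ikeda, and Shudo [13], do not exclude cancellation either. To our knowledge, neither the correlation of Ref. [3] nor the splitting law of Ref. [5] has been proved for a driven Hamiltonian. Shudo [14] gives a recent review.

The present work first proves $\Delta\le C\hbar\sqrt{\Gamma_e\Gamma_o}$ for the Hamiltonian of Ref. [3]. A converse can be expected only for typical parameters, because doublets can cross exactly [15]. Our main result, Theorem 2, gives this converse for a kicked barrier, together with the size and distribution of $\Delta$. The new step is to give a weak point scatterer on the symmetry plane a complex strength. It then absorbs even waves and leaves odd waves untouched. This reduces the independence of the two level shifts to a classical question about finite times: do orbits leaving the regular region reach the symmetry plane?

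We stress the scope of Theorem 2. It concerns the kicked well, with an energy cutoff that diverges as $\hbar\to0$. We do not prove the converse for harmonic driving. We also neither use nor prove positivity of Lyapunov exponents. Only transport across the symmetry plane enters, as anticipated in Ref. [3].

Section II describes the models and their classical dynamics. Section III contains the theorems and proofs, and Sec. IV is a summary.

## II. The Models: Symmetries and Classical Dynamics

After scaling $x$ and $p$ by $\sqrt D$, the double well of Ref. [3] with barrier height $D$ becomes
$$H_0=\frac{p^2}{2}+V(x),\qquad V(x)=\frac{(x^2-8)^2}{64},\qquad \hbar=\frac1D .\tag{1}$$
The harmonically driven system is
$$H(t)=H_0+Sx\cos\omega t .\tag{2}$$
Its Floquet states are even or odd under the generalized parity $(x,p,t)\to(-x,-p,t+\pi/\omega)$.

In the kicked system the drive acts on the barrier:
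$$H(t)=H_0+\hbar\zeta\,\delta(x)+W(x)\sum_n\delta(t-nT),\qquad W(x)=\kappa\max(b-|x|,0),\tag{3}$$
with $0<b<\sqrt8$ and $\kappa>0$. This system has ordinary parity. The parameter $\zeta$ adjusts the top of the barrier and may be confined to an arbitrarily small interval.

The classical map $\Phi$ is the flow of $H_0$ for a time $T$, followed by the kick $p\to p+\kappa\,\mathrm{sgn}\,x$ if $|x|<b$. We identify $(x,p)$ with $(-x,-p)$, so reflection and transmission at the point scatterer need not be distinguished.

The two islands $H_0<V(b)$ are never kicked and consist of invariant tori. The region $H_0>V(b)$ is also invariant, and we call it the *sea*. Sharply divided phase spaces of this kind are a standard setting for dynamical tunneling, and their edges diffract the tunneling tail [16].

Put $E_*=V(b)+\kappa^2/8$. When $E_*>1$, let $T_*$ be the longest time between successive passages through $x=0$ among orbits of $H_0$ with energy at least $E_*$. This time is finite. Our *transport condition* is
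$$E_*>1,\qquad T>T_* .\tag{4}$$

**Lemma 1.** For almost every $(T,p)$, the orbit $z_n=(x_n,p_n)=\Phi^n(b,p)$ satisfies $H_0(z_n)\ne1$ for $n\ge0$ and $x_n\notin\{0,\pm b\}$ for $n\geq 1$. Under (4), it also satisfies $\sum_j1/v_j=\infty$, where the $v_j$ are its speeds at those passages through $x=0$ that have energy at least $E_*$.

*Proof.* Prescribe a finite sequence of kicks from $\{0,\pm\kappa\}$ and apply them regardless of position. The resulting $z_n$ is real analytic in $(T,p)\in\mathbb R^2$. At $T=0$,
$$H_0(z_n)=V(b)+\tfrac12(p+\mathrm{const})^2,\qquad \partial_Tx_n=np+\mathrm{const}.$$
Thus $H_0(z_n)$, $x_n$ for $n\ge1$, and $x_n-x_m$ for $n\ne m$ are nonconstant, and their level sets have measure zero. There are countably many kick sequences. This proves the first assertion, and shows that almost every orbit has distinct $x_n$.

Such an orbit is kicked infinitely often. Otherwise it would end as an irrational rotation on a closed energy curve that meets $|x|<b$, which is impossible without further kicks.

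Just before or just after each kick, $|p|\ge\kappa/2$. Hence infinitely many periods have energy at least $E_*$, and by (4) each contains a passage. If the energy stays bounded, the sum diverges. If it does not, note that $\sqrt{2H_0}$ changes by at most $\kappa$ per kick. It therefore visits $[m\kappa,(m+1)\kappa)$ for every large $m$, and the sum dominates a harmonic series. ∎

## III. Analytical Methods and Results

Write the normalized Floquet states as $e^{-i\epsilon_\sigma t/\hbar}\phi_\sigma(t)$, with $\phi_\sigma$ periodic and $\sigma=e,o$ denoting parity. The splitting is $\Delta=|\epsilon_o-\epsilon_e|$. Let $|z\rangle$ be the coherent states of the oscillator $(x^2+p^2)/2$. As in Ref. [3], the overlap with a region $\mathcal C(t)$ is
$$\Gamma_\sigma=\overline{\int_{\mathcal C(t)}|\langle z|\phi_\sigma(t)\rangle|^2\,\frac{dx\,dp}{2\pi\hbar}},\tag{5}$$
where the bar denotes the average over a period.

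We begin with harmonic driving. Put $\tilde x=x-\frac\hbar2\partial_x$ and $\tilde p=p-\frac\hbar2\partial_p$, and define
$$L=\partial_t+\tilde p\,\partial_x-[V'(\tilde x)+S\cos\omega t]\,\partial_p+\frac{\hbar^2}{24}V'''(\tilde x)\,\partial_p^3 .$$

**Theorem 1.** Let $a(x,p;t)$ be smooth, periodic in $t$, compactly supported in $(x,p)$, and locally constant outside a closed region $\mathcal C$ of extended phase space. Put $A=\int a\,|z\rangle\langle z|\,dx\,dp/2\pi\hbar$ and $m=\overline{\langle\phi_e|A|\phi_o\rangle}$. For all $\hbar$, $S$, and $\omega$, any two Floquet states of (2) satisfy
$$|m|\,\Delta\le\hbar\,\sup|La|\;\sqrt{\Gamma_e\Gamma_o}.\tag{6}$$

*Proof.* We combine the commutator form of Herring's formula [12] with the locality of Husimi dynamics for polynomial potentials [17].

The Weyl symbol of $A$ is $\mathcal Ga$, where $\mathcal G=\exp[\hbar(\partial_x^2+\partial_p^2)/4]$. The Moyal series terminates, so $\partial_tA+\frac i\hbar[H,A]$ has Weyl symbol
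$$\Big\{\partial_t+p\partial_x-[V'(x)+S\cos\omega t]\partial_p+\frac{\hbar^2}{24}V'''(x)\partial_p^3\Big\}\mathcal Ga .$$
Since $x\mathcal G=\mathcal G\tilde x$ and $p\mathcal G=\mathcal G\tilde p$, this equals $\mathcal GLa$. The derivative of the periodic function $\langle\phi_e|A|\phi_o\rangle$ has mean zero, which gives
$$\frac i\hbar(\epsilon_e-\epsilon_o)\,m=\overline{\int (La)\,\langle\phi_e|z\rangle\langle z|\phi_o\rangle\,\frac{dx\,dp}{2\pi\hbar}} .$$
The function $La$ vanishes outside $\mathcal C$. The Cauchy–Schwarz inequality now gives (6). ∎

Let $\mathcal C$ be a layer that keeps the two inner regular regions and the outer region a positive distance apart. Choose $|a|\le1$, equal to $\pm1$ on the inner regions and $0$ on the outer one. If the states $(\phi_e\pm\phi_o)/\sqrt2$ have mean Husimi weight at least $w>1/2$ in their respective inner regions, then $\mathrm{Re}\,m\ge2w-1$. Hence
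$$\Delta\le\frac{C\hbar}{2w-1}\sqrt{\Gamma_e\Gamma_o}\qquad(\hbar\le1),\tag{7}$$
where $C$ depends only on the classical system and the layer.

We turn to the kicked system. As in numerical work, all operators are compressed to finitely many eigenstates of $H_0$. Let $P$ project onto $H_0\le\hbar^{-k}$, with any fixed $k>2$. The Floquet operator on $\operatorname{Ran}P$ is
$$U=B\,e^{-iTP(H_0+\hbar\zeta\delta)P/\hbar},\qquad B=e^{-iPWP/\hbar}.$$

Choose any family of doublets $\psi_e,\psi_o$ of $H_0$ whose energies $E_e,E_o$ tend to a limit $E\in[0,V(b))$ as $\hbar\to0$. Their undriven splitting is $\Delta_0=E_o-E_e$. The driven doublet consists of the eigenvectors $\phi_\sigma$ of $U$ with the largest overlap with $\psi_\sigma$. Its splitting $\Delta$ is $\hbar/T$ times the angle between the two eigenvalues.

With $q(x)=\sqrt{2(V(x)-E_e)}$ and $q=\sqrt{2(V(b)-E)}$, define
$$\gamma=\frac{\kappa^2\,\Delta_0}{2q^2(4q^2+\kappa^2)}\exp\Big(\frac2\hbar\int_0^bq(x)\,dx\Big),\qquad \Delta_*=\frac{\hbar\gamma}{T}.\tag{8}$$

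We use two measures of the overlap of $\phi_e$ with the sea, and $\Gamma$ denotes either one:

- the period-averaged weight of $\phi_e$ in the spectral subspace $H_0>V(b)$;
- the Husimi overlap (5) with a strip $|x|\le b'$, for any fixed $0<b'<b-q/2$.

Such strips exist for every doublet if $b\geq1$. Their distance from the edge keeps the Gaussian tails of the coherent states from picking up the island itself.

Probabilities refer to the uniform distribution of $(T,\zeta)$ on any fixed compact rectangle with $T>0$. The system contains no other randomness.

**Theorem 2.** As $\hbar\to0$, the following hold.

**(i)** For every $\kappa>0$, the splitting has the order of $\Delta_*$:
$$\lim_{M\to\infty}\ \limsup_{\hbar\to0}\ \mathrm{Prob}\big(|\ln(\Delta/\Delta_*)|>M\big)=0 .$$

**(ii)** For every $\kappa>0$, there is a constant $K$ such that, with probability tending to one,
$$\hbar^{K}\,\Gamma\le\Delta\le\hbar^{-K}\,\Gamma .\tag{9}$$

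**(iii)** If (4) holds throughout the rectangle, then for every $\lambda\ge0$,
$$\mathrm{Prob}(\Delta\le\lambda\Delta_*)\to\frac2\pi\arctan\lambda .\tag{10}$$

The proof uses four further lemmas. Lemmas 2 and 3 express $\Delta$ through two scattering phases of the sea. Lemmas 4 and 5 control the dependence between these phases.

**Conventions and standard facts.** Fix $E_1\in(E,V(b))$. Let $\Pi_0$ project onto $H_0\le E_1$, and put $\Pi=P-\Pi_0$. "Polynomial" means bounded by a fixed power of $1/\hbar$. We write $O(\eta)$ for $O(e^{-c/\hbar})$ with some $c>0$, so that $O(\eta)$ absorbs polynomial factors.

We use these facts about the undriven double well [18]:

- The rank $N$ of $P$ is polynomial. Levels of equal parity below $E_1$ are at least $c\hbar$ apart.
- Eigenfunctions with energy at most $E_1$ are $O(\eta)$ on $|x|\le b$. Those with energy at most $V(b)$ are $O(\eta)$ on $|x|\le b/2$.
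- With suitable signs, $\psi_o(b)/\psi_e(b)\to1$ and $\int_0^\infty\psi_e\psi_o\to1/2$.
- Uniformly for $x\geq0$, $\psi_\sigma(x)^2\le e^{-[2\rho(x)+o(1)]/\hbar}$, with equality at $x=b$. Here $\rho(x)=\int_x^{x_E}\sqrt{2(V-E)}\,dx'$ up to the inner turning point $x_E$, and $\rho=0$ beyond it.

A family of states has *classical limit* $\mu$ if its Husimi distributions converge weakly to $\mu$ with no loss of mass. Such limits are transported according to Egorov's theorem. Families with mutually singular limits are asymptotically orthogonal, and the limit of their sum is the sum of their limits [19].

Finally, put $\|f\|_1=\|(H_0+1)^{1/2}f\|$. The cutoff is controlled by
$$|((1-P)f)(0)|^2\le C\hbar^{k/2-1}\|f\|_1^2,\qquad \|e^{-i\tau PWP/\hbar}Pf-e^{-i\tau W/\hbar}f\|\le C\hbar^{k/2-1}\|f\|_1\tag{11}$$
for $0\le\tau\le1$. The first bound follows from $|g(0)|^2\le\|g\|\|g'\|$ and $\|(1-P)f\|\le\hbar^{k/2}\|f\|_1$. The second follows from Duhamel's formula, since $\|e^{-i\tau W/\hbar}f\|_1\le C\|f\|_1$ for Lipschitz $W$.

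We work in one parity sector and omit $\sigma$ where possible.

**Lemma 2 (the wave emitted at the edge).** Let $v=\Pi(B-1)\psi$. Then
$$(B-1)\psi=v+O(\eta\sqrt\gamma),\qquad \|v\|^2=\gamma\,[1+o(1)],\qquad \mathrm{Im}\langle\psi|B|\psi\rangle=-\gamma\,[q/\kappa+o(1)].$$
The unit vector $u=v/\|v\|$ has a classical limit $\mu_0$ carried by the line $x=b$, with density proportional to $[(q^2+p^2)(q^2+(p-\kappa)^2)]^{-1}$.

*Proof.* There is no turning point in $[0,b]$. The Liouville–Green approximation, applied to the even and odd solutions, gives
$$\psi_e(b)\psi_o(b)\sim\frac{\hbar\,\psi_e(0)\psi_o'(0)}{4q}\exp\Big(\frac2\hbar\int_0^bq(x)\,dx\Big).$$
The Wronskian identity gives $\Delta_0\sim\hbar^2\psi_e(0)\psi_o'(0)$. Therefore
$$\gamma\sim\frac{2\hbar\,\psi(b)^2\,\kappa^2}{q(4q^2+\kappa^2)} .$$
The same approximation gives $\psi(b-\hbar y)/\psi(b)\to e^{-qy}$, with an exponentially decaying majorant on $0\le y\le b/\hbar$. An analogous majorant holds for $\hbar\psi'$. In particular, $\psi(0)=O(\eta\sqrt\gamma)$, and $f=W\psi/\hbar$ satisfies $\|f\|_1=O(\sqrt\gamma)$.

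Near $x=b$, the function $(e^{-iW/\hbar}-1)\psi$ has the limiting profile $\psi(b)(e^{-i\kappa y}-1)e^{-qy}$ for $y>0$. Its Fourier transform gives $\mu_0$. The integrals
$$\int_0^\infty|e^{-i\kappa y}-1|^2e^{-2qy}dy=\frac{\kappa^2}{q(4q^2+\kappa^2)},\qquad\int_0^\infty e^{-2qy}\sin\kappa y\,dy=\frac{\kappa}{4q^2+\kappa^2}$$
give the two constants for the untruncated kick.

These results carry over to $B$ by (11) and the identities
$$(B-1)\psi=-i\int_0^1e^{-i\tau PWP/\hbar}Pf\,d\tau,$$
$$\langle\psi|B-1|\psi\rangle=-i\langle\psi|f\rangle-\int_0^1(1-\tau)\langle f|e^{-i\tau PWP/\hbar}Pf\rangle\,d\tau .$$
Since $\|\Pi_0W\|=O(\eta)$ and $f$ is supported in $|x|\le b$, the first identity also gives $\Pi_0(B-1)\psi=O(\eta\sqrt\gamma)$. ∎

Put $\beta=T\zeta$. The pair $(T,\beta)$ has a bounded, compactly supported density. Let $I$ be the range of $T$. Define $d\in\operatorname{Ran}P$ by $\langle d|f\rangle=f(0)$. Its norm is polynomial, and it vanishes in the odd sector. Set
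$$G=\frac T\hbar(H_0-E_\sigma)+\beta|d\rangle\langle d|,\qquad G'=\frac T\hbar(H_0-E_\sigma)+\beta\,\Pi|d\rangle\langle d|\Pi,$$
$$\hat U=Be^{-iG}=e^{iTE_\sigma/\hbar}U,\qquad \hat U_0=e^{-i\Pi W\Pi/\hbar}e^{-iG'} .$$
The operator $\hat U_0$ fixes $\psi$ and commutes with $\Pi$. Let $\mathcal U$ be its restriction to $\operatorname{Ran}\Pi$, and define $X$ and $s$ by
$$iX=\frac{1+s}{1-s}=\Big\langle u\Big|\frac{1+\mathcal U}{1-\mathcal U}\Big|u\Big\rangle .\tag{12}$$
For real parameters, $X$ is real and $|s|=1$. If $s$ is uniform on the circle, then $X$ is a standard Cauchy variable. The vector $u$ depends on neither $T$ nor $\beta$, and $s_o$ does not depend on $\beta$.

**Lemma 3 (level shifts).** With probability tending to one, $\|(1-\mathcal U)^{-1}\|$ is polynomial and
$$\frac{\Delta}{\Delta_*}=\frac{|X_o-X_e|}{2}+o(1)\,(1+|X_e|+|X_o|).\tag{13}$$
On the same event, with the normalization $\langle\psi|\phi\rangle=1$,
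$$e^{-i\tau G}\phi=\psi+\|v\|\,\xi(\tau)+O(\eta\sqrt\gamma),\qquad \xi(\tau)=e^{-i\tau G'}(1-\mathcal U)^{-1}u,\quad 0\le\tau\le1 .\tag{14}$$

*Proof.* Fix $\beta$. On $\operatorname{Ran}\Pi_0$, the eigenphases of $\hat U_0$ are $T(E_j-E_\sigma)/\hbar$. On $\operatorname{Ran}\Pi$ they can be chosen analytic in $T$, and their derivatives are mean values of $(H_0-E_\sigma)/\hbar$. Thus every eigenphase except that of $\psi$ is monotone in $T$, with speed between $c$ and $\hbar^{-k-1}$.

It follows that the set of $T\in I$ where one of these phases is within $\hbar^{K_0}$ of $2\pi\mathbb Z$ has measure $O(N\hbar^{K_0-k-1})$. This tends to zero for large $K_0$, and we discard the set.

Put $Y=\hat U-\hat U_0$. Then $\|Y\|=O(\eta)$, because $\Pi_0W$ and $\Pi_0d$ are $O(\eta)$. Since $G\psi=\beta\psi(0)d=O(\eta\sqrt\gamma)$, Lemma 2 and unitarity give
$$Y\psi=v+O(\eta\sqrt\gamma),\qquad Y^\dagger\psi=-\hat U^\dagger Y\psi=-\mathcal U^\dagger v+O(\eta\sqrt\gamma),$$
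$$\langle\psi|Y|\psi\rangle=-\tfrac12\|v\|^2+i\,\mathrm{Im}\langle\psi|B|\psi\rangle+O(\eta\gamma).$$

The gap greatly exceeds $\|Y\|$, so $\hat U$ has exactly one eigenvalue $e^{-i\theta}$ within $O(\eta)$ of $1$. Eliminating the complement of $\psi$ gives
$$e^{-i\theta}=1+\langle\psi|Y|\psi\rangle-\langle v|\,\mathcal U(1-\mathcal U)^{-1}|v\rangle+O(\eta\gamma),$$
with eigenvector $\psi+(1-\mathcal U)^{-1}v+O(\eta\sqrt\gamma)$. This eigenvector is $\phi$, and propagating it gives (14). By (12) and Lemma 2,
$$\theta/\gamma=q/\kappa+X/2+o(1)(1+|X|).$$
Finally, $\Delta=|\Delta_0+\hbar(\theta_o-\theta_e)/T|$, and $\Delta_0=O(\eta\gamma)$ by (8). This proves (13). ∎

We now let $T$ and $\beta$ range over the closed lower half plane. For $f\in\operatorname{Ran}\Pi$, put $f(\tau)=e^{-i\tau G'}f$. Then
$$\frac{d}{d\tau}\|f(\tau)\|^2=-\frac{2|\mathrm{Im}\,T|}{\hbar}\langle f(\tau)|H_0-E_\sigma|f(\tau)\rangle-2|\mathrm{Im}\,\beta|\,|f(\tau,0)|^2 .$$
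Define the absorbed amplitude $Jf\in L^2(0,1)$ by $(Jf)(\tau)=\sqrt{2|\mathrm{Im}\,\beta|}\,f(\tau,0)$. The operator $J$ is analytic in $T$, and
$$\|\mathcal Uf\|^2+\|Jf\|^2\le\|f\|^2,\qquad\|\mathcal U\|\le e^{-c|\mathrm{Im}\,T|/\hbar}.\tag{15}$$

Take $T=T_0-i\hbar y$ with fixed $T_0,y>0$. Fix $\beta$ with $\mathrm{Im}\,\beta<0$, and write $\zeta=\beta/T_0$. The corresponding classical particle follows $\Phi$ with period $T_0$ and can be removed in two ways. It decays at the rate $2y(H_0-E)$ per period. In addition, at each passage through $x=0$ with speed $p$, it is *absorbed* with probability
$$1-|r(p)|^2=\frac{4p\,|\mathrm{Im}\,\zeta|}{|p+i\zeta|^2},\qquad r(p)=\frac{p-i\zeta}{p+i\zeta}.\tag{16}$$
For a particle starting at $z$, let $\Sigma(z)$ and $\alpha(z)$ be its probabilities of survival and of absorption during one period.

**Lemma 4 (one period with absorption).** Let even states $f\in\operatorname{Ran}\Pi$ have classical limit $\mu$. Suppose that $\mu$-almost every point lies in the sea, has $x\ne0$ and $H_0\ne1$, and is not at $0$ or $\pm b$ at the next kick. Then $\mathcal Uf$ has classical limit $\Phi_*(\Sigma\mu)$, and $\|Jf\|^2\to\int\alpha\,d\mu$.

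*Proof.* By (15), we may discard parts of arbitrarily small norm. We can therefore use smooth phase-space cutoffs to compact sets of admissible points.

Divide the period into steps so short that each orbit passes $x=0$ at most once per step. Choose their endpoints so that almost no orbit is at $x=0$ there. This excludes only countably many times. Absorbed probabilities add over the steps, so it suffices to treat one step.

After a cutoff, the state at the start of the step is $h(|x|)$. Here $h$ is localized in a compact set of points with $x>0$ whose orbits avoid $x=0$ at the end of the step. Evolve it on the whole line without the scatterer, $h(\tau)=e^{-i\tau T(H_0-E_e)/\hbar}h$, and set
$$w(\tau,x)=h(\tau,|x|)+(Rh)(\tau,-|x|).$$
The operator $R$ is a smooth function of $H_0$, equal to $r(\sqrt{2(H_0-1)})$ at the energies above $1$ that occur. Initially $w=h(|x|)+o(1)$. By Egorov's theorem, $w$ has the required classical limit at the end of the step. It solves the evolution equation exactly for $x\neq0$.

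At $x=0$ we use the WKB flux formula for a transversal crossing [19]. In physical time $t=T_0\tau$, it reads
$$\int|(\mathrm{Op}(a)h)(t,0)|^2\,dt\to\int\frac{|a|^2}{|p|}\,d\mu_h .$$
The integral on the right runs over the crossing orbits of the classical limit $\mu_h$ of $h$. The symbol $a$, the speed, and the damped weight are evaluated at the crossing.

The symbol corresponding to $\hbar w'(0^+)-\zeta w(0)$ is $-ip(1-r)-\zeta(1+r)$, where $p$ is the speed. This vanishes by (16), so the boundary residual is $o(1)$ in $L^2(d\tau)$. The flux formula also shows that $2|\mathrm{Im}\,\beta|\int|w(\tau,0)|^2d\tau$ accounts for the fraction
$$|\mathrm{Im}\,\zeta|\,|1+r|^2/p=1-|r|^2$$
of the arriving probability. Here we used that the even state has twice the weight of $h$.

It remains to compare $w$ with the true solution. Integration by parts gives
$$i\partial_\tau\Pi w=G'\Pi w+g\,\Pi d,\qquad g=T\hbar\,w'(0^+)-\beta\,(\Pi w)(0).$$
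We have $\|w\|_1=O(1)$ and $(\Pi_0w)(0)=O(\eta)$. Hence (11) and the residual estimate give $g=o(1)$ in $L^2(d\tau)$. The error $e=f(\tau)-\Pi w$ satisfies
$$\frac d{d\tau}\|e\|^2\le-2|\mathrm{Im}\,\beta|\,|e(\tau,0)|^2+2|g|\,|e(\tau,0)|\le-|\mathrm{Im}\,\beta|\,|e(\tau,0)|^2+\frac{|g|^2}{|\mathrm{Im}\,\beta|}.$$
Thus both $\|e\|$ and $\int|e(\tau,0)|^2d\tau$ tend to zero. At the endpoints of the step, $w$ is localized in the sea, so $\Pi w=w+o(1)$.

At the end of the period, (11) and $\|\Pi_0W\|=O(\eta)$ allow us to replace the kick by $e^{-iW/\hbar}$. Away from $0$ and $\pm b$, this is the classical momentum translation. ∎

Let $Z=(1-|u\rangle\langle u|)\,\mathcal U$ and $\chi=(1-Z)^{-1}u$. Then $\langle u|\chi\rangle=1$ and $(1-\mathcal U)\chi=(1-\langle u|\mathcal U\chi\rangle)u$. Comparison with (12) shows that $s=\langle u|\mathcal U\chi\rangle$. Also $\|\chi\|^2=1+\|\mathcal U\chi\|^2-|s|^2$, so (15) gives
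$$|s|^2+\|J\chi\|^2\le1 .\tag{17}$$
Hence $s$ and $J\chi$ are bounded analytic functions of $T$ in the lower half plane.

For fixed $\beta$, the entire function $\det(1-\mathcal U)$ of $T$ has only isolated real zeros. Take a real $T$ that is not such a zero for $\beta=-i$. Then (12) is meromorphic in $\beta$, with nonnegative real part for $\mathrm{Im}\,\beta<0$. Thus $s_e(T,\cdot)$ is also analytic and bounded by one in the lower half plane.

We write $\mathcal P_z$ for the Poisson kernel of a point $z$ of that half plane. It reproduces bounded analytic functions, and these kernels span a dense subspace of $L^1(\mathbb R)$ [20].

**Lemma 5 (absorption at real periods).** Fix $\beta$ with $\mathrm{Im}\,\beta<0$. Then
$$\lim_{M\to\infty}\ \limsup_{\hbar\to0}\ \big|\{T\in I:\,1-|s_e(T,\beta)|^2<e^{-M}\}\big|=0 .\tag{18}$$
Under (4), $s_e(\cdot,\beta)\to0$ in measure on $I$.

*Proof.* Take $T=T_0-i\hbar y$. For almost every $T_0$, Lemmas 1, 2, and 4 show that each $\mathcal U^nu$ has a classical limit $\mu_n$, absolutely continuous with respect to $\Phi^n_*\mu_0$. The $\mu_n$ are mutually singular, because $\Phi$ is injective and almost no orbit returns to $|x|=b$ at a kick. In particular, $\langle u|\mathcal U^nu\rangle\to0$ for $n\geq1$, and therefore $Z^nu-\mathcal U^nu\to0$.

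By (15), the series $\chi=\sum_nZ^nu$ converges geometrically, uniformly in $\hbar$. Applying Lemma 4 to its partial sums gives
$$\|J\chi\|^2\to p_{\rm abs}(T_0,y):=\sum_n\int\alpha\,d\mu_n .$$
This is the probability that a classical particle launched from $\mu_0$ is eventually absorbed. It is always positive, since fast particles reach $x=0$ within the first period. Under (4), Lemma 1 and (16) give $\prod_j|r(v_j)|^2=0$ almost surely. In that case $p_{\rm abs}\to1$ as $y\downarrow0$.

To return to real periods, put $F=-\ln\|J\chi\|^2$. This function is nonnegative and superharmonic, and so is $\min(1,F/M)$. Therefore
$$\int\mathcal P_{T_0-i\hbar y}(T)\,\min\Big(1,\frac{F(T)}M\Big)\,dT\le\min\Big(1,\frac{F(T_0-i\hbar y)}M\Big).$$
Integrate over $T_0\in I$. The kernels form an approximate identity as $\hbar\to0$, and $1-|s_e|^2\ge e^{-F}$ by (17). Dominated convergence gives
$$\limsup_{\hbar\to0}\big|\{T\in I:1-|s_e|^2<e^{-M}\}\big|\le\int_I\min\Big(1,\frac{-\ln p_{\rm abs}(T_0,y)}{M}\Big)\,dT_0 .$$
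Letting $M\to\infty$ proves (18). Under (4), letting $y\downarrow0$ shows that the left side vanishes for every $M>0$. ∎

**Proof of Theorem 2.** For real $\beta$ and a fixed nonreal $T_1$ in the lower half plane, (15) gives
$$\int\mathcal P_{T_1}(T)\,s_\sigma^m\,dT=s_\sigma(T_1,\beta)^m\to0\qquad(m\ge1).$$
By density, the same limit holds with any integrable weight in place of $\mathcal P_{T_1}$. Each $s_\sigma$ is thus asymptotically uniform on the circle, and each $X_\sigma$ is asymptotically Cauchy. This step is the argument of Refs. [9,10]. It shows that the error in (13) tends to zero in probability and that $\Delta/\Delta_*$ is bounded in probability.

*Part (iii).* Let $m\ge1$, $n\in\mathbb Z$, $f\in L^1(I)$, and $\mathrm{Im}\,\beta_1<0$. Since $s_o$ does not depend on $\beta$, Lemma 5 gives
$$\iint f(T)\,\mathcal P_{\beta_1}(\beta)\,s_e^ms_o^n\,d\beta\,dT=\int f(T)\,s_e(T,\beta_1)^m\,s_o(T)^n\,dT\to0 .$$
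These weights span a dense subspace of $L^1(I\times\mathbb R)$, so the limit also holds for our parameter density. Negative $m$ follows by conjugation, and the case $m=0$, $n\ne0$ was treated above.

Hence $(s_e,s_o)$ becomes uniform on the torus, and $X_e,X_o$ become independent standard Cauchy variables. Half their difference is again standard Cauchy, so (13) gives (10).

*Part (i).* Let $I_M$ be the set of $T\in I$ for which $s_0=s_e(T,-i)$ satisfies $1-|s_0|^2\ge e^{-M}$. Fix $T\in I_M$ and give $\beta$ the density $\mathcal P_{-i}$. The moments of $s_e$ are then $s_0^m$. Its density relative to the uniform measure is therefore
$$\frac{1-|s_0|^2}{|s-s_0|^2}\le4e^M .$$
So $X_e$ has density at most $4e^M/\pi$, while $X_o$ is fixed. Our parameter density is bounded by a constant times $\mathcal P_{-i}(\beta)$. Consequently
$$\mathrm{Prob}(|X_e-X_o|<\varepsilon)\le C\,|I\setminus I_M|+Ce^M\varepsilon .$$
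Let $\hbar\to0$, then $\varepsilon\to0$, and then $M\to\infty$. By (18) and (13), $\Delta/\Delta_*$ is bounded away from zero in probability. This proves (i).

*Part (ii).* By (i), it suffices to show that $\Gamma/\gamma$ and $\gamma/\Gamma$ are polynomial with probability tending to one. The Husimi weight of a state $f$ in the strip is $\int\Theta|f|^2dx$, where
$$\Theta(x)=\int_{-b'}^{b'}e^{-(x-x')^2/\hbar}\,\frac{dx'}{\sqrt{\pi\hbar}} .$$

For the upper bound we use (14). The term $\|v\|\xi$ contributes at most $\gamma$ times a polynomial. The state $\psi$ has no spectral weight in the sea, and its weight in $|x|\le b$ is $O(\gamma)$. For $x=b+t$ with $t\ge0$,
$$\Theta(x)\,\psi(x)^2\le\gamma\,\exp\Big(-\frac{(t+b-b')^2-2qt+o(1)}{\hbar}\Big).$$
Since $b-b'>q/2$, the quadratic in the exponent is strictly positive for all $t\geq0$. This region therefore contributes $O(\eta\gamma)$.

For the lower bound, differentiate (12) at real parameters. Duhamel's formula gives
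$$\partial_\beta X_e=2\int_0^1|\xi(\tau,0)|^2\,d\tau .$$
For $T\in I_M$, Julia's boundary form of the Schwarz lemma [20] gives
$$|\partial_\beta s_e|\ge\frac{1-|s_0|}{1+|s_0|}\,\frac{2}{1+\beta^2}\ge\frac{e^{-M}}{2(1+\beta^2)} .$$
Also $|\partial_\beta X_e|=\frac12(1+X_e^2)|\partial_\beta s_e|$. By (18), it follows that $\int_0^1|\xi(\tau,0)|^2d\tau\ge\hbar$ with probability tending to one.

Lemma 3 and the cutoff give $\|\partial_x\xi\|\le\hbar^{-K_1}$ for some $K_1$. Hence $|\xi(\tau,x)-\xi(\tau,0)|\le\hbar$ for $|x|\le\hbar^{2K_1+2}$, and
$$\int_0^1\!\!\int_{|x|\le\hbar^{2K_1+2}}|\xi|^2\,dx\,d\tau\ge\tfrac12\hbar^{2K_1+3}.$$
On this small interval, $\Theta\ge1/2$ and $\psi=O(\eta\sqrt\gamma)$. The component of $\xi$ with $H_0\le V(b)$ is $O(\eta)$ there. By (14), both overlaps are therefore at least $c\,\hbar^{2K_1+3}\gamma$. ∎

Parts (i) and (ii) show that *splitting and overlap have the same exponent*. In probability,
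$$\lim_{\hbar\to0}(-\hbar\ln\Delta)=\lim_{\hbar\to0}(-\hbar\ln\Gamma)=2\int_b^{x_E}\sqrt{2(V-E)}\,dx .\tag{19}$$
Without driving, the integral for the splitting would start at $0$. The kicks remove exactly the part of the tunneling action that lies in $|x|<b$.

Equation (19) also reproduces, within this model, two features that were unexpected in Ref. [3]. First, the exponent tends to zero continuously as the edge of the sea approaches the quantizing torus, so a doublet widens gradually. Second, the order in which doublets widen depends on the criterion. The exponent of $\Delta$ is smallest for the highest doublet, whereas the enhancement $\hbar\ln(\Delta/\Delta_0)\to2\int_0^b\sqrt{2(V-E)}\,dx$ is largest for the lowest. As the sea grows, an absolute threshold is therefore reached from top to bottom, and a relative one from bottom to top.

## IV. Summary

How much does the overlap with the chaotic layer say about a tunnel splitting? For the harmonically driven quartic well it gives an upper bound, Eq. (6), at all parameter values. For the well with a kicked barrier it determines the splitting up to powers of $\hbar$, for typical parameters and for doublets at any energy inside the islands. The scale of the splitting is given by Eq. (8). Under the transport condition (4), its limiting distribution is the Cauchy law (10), with no adjustable constant and no dependence on the cutoff.

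The independence of the even and odd level shifts, which random-matrix models assume, follows here from classical transport to the symmetry plane. No mixing is needed. This agrees with the numerical finding of Mouchet and Delande [21] that Cauchy statistics can occur without developed chaos.

The converse for harmonic driving remains open. Two ingredients are missing there: control of the wave emitted by an island under a smooth drive, and a parameter that acts on only one class of the generalized parity.
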